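# Three-edge-coloring apex cubic graphs: discharging the digons by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue, Kawarabayashi, Matsuo, Miyashita, Mohar and Sonobe proved that 2-connected apex cubic graphs are three-edge-colorable. Their proof has two computer-assisted halves, reducibility and unavoidability, and works in a plane triangulation with up to three digons. We simplify the second half. We prove by hand that any set of configurations passing the classical cartwheel test for the Four Color Theorem remains unavoidable in the presence of three digons. This needs no new rule, no configuration with a digon, and no computer search near a digon.

The simplification is partial. To deduce the coloring theorem, we still quote their reducibility theorem and the digon-free case of their cartwheel test.

## 1 Introduction

The Four Color Theorem (4CT) [1, 2, 8] is equivalent to the three-edge-colorability of 2-connected planar cubic graphs. Tutte [12] conjectured that planarity can be weakened to the absence of a Petersen minor. Robertson, Seymour and Thomas [10, 11] reduced the conjecture to two classes. One consists of the doublecross graphs, which were settled by Edwards, Sanders, Seymour and Thomas [3]. The other consists of the *apex* graphs, those made planar by deleting one vertex.

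Jaeger [7] derived the case of one crossing from the 4CT. Graphs made planar by deleting one edge are treated in [5]. The general apex case was announced by Sanders and Thomas, but a proof appeared only recently.

**Theorem 1.1 (Inoue et al. [4]).** *If a 2-connected cubic graph is apex, then it is three-edge-colorable.*

Call a connected loopless plane graph *admissible* if its minimum degree is at least five, and its faces are triangles except for at most three pairwise vertex-disjoint digons. A minimal counterexample to Theorem 1.1 gives rise to an admissible graph.

Call a set of configurations *locally unavoidable* if it has the two properties of cartwheels established in [8]; see Definition 4.2. These properties concern ordinary triangulations only. They hold for the 633 configurations of [8] and for the 756 of [3]. Our result is the following.

**Theorem 1.2.** *Let $\mathcal U$ be locally unavoidable and let $T$ be admissible. Then some member of $\mathcal U$ has a homomorphism to $T$.*

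**Scope of the result.** The proof of Theorem 1.2 is complete and computer-free, and uses no result of [4]. The corresponding step in [4] uses three additional rules, configurations with digons, a table of allowances for vertices near digons, and two computer searches that branch on the positions of digons. Theorem 1.2 removes all of this from the unavoidability proof, apart from the digon-free case of the searches.

We do **not** obtain a proof of Theorem 1.1 that is independent of [4]. Its deduction uses two inputs from that paper.

1. Its list $\mathcal K$ is reducible (Theorem 2.1). This is a substantial computation, and we have found no replacement for it.
2. The digon-free members of $\mathcal K$ are locally unavoidable (Theorem 4.3(iii)). The list $\mathcal K$ was built from that of [3]. If it contains that list, this input is already published in [3]. We have not compared the two lists.

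**Earlier ideas.** The rules, the cartwheels, and the balance of charge at vertices of degree 5 and 6 are from [8]. Keeping configurations away from an exceptional face by raising degrees, at a cost of five units per edge, is from [3, proof of 4.1]. The use of homomorphisms follows [4, 6]. The plan of letting each digon retain fewer than 20 units is from [4].

### 1.1 Sketch of the proof

An admissible graph with $\nu\le3$ digons has total charge $120-20\nu$. Assuming that no configuration occurs, we show that each digon accounts for at most 19 units and that nothing else accounts for any. Then $120-20\nu\le19\nu$, which is false.

**(Digons with an end of degree at least 7).** We fill the digon with handles, so that this end acquires a very large degree and no other degree changes. It remains to bound the charge entering that one vertex.

**(The other digons).** We unroll the neighborhood of each vertex of degree at least 7 into an ordinary cartwheel. A digon appears there as a false triangle, and we give one vertex of this triangle a very large degree. The classical test now applies, and very few transfers of charge are missed.

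**Organization.** Section 2 states the reducibility theorem. Sections 3 and 4 define homomorphisms, rules and cartwheels, and deduce Theorem 1.1 from Theorem 1.2. Section 5 proves Theorem 1.2.

## 2 A minimal counterexample

Suppose that Theorem 1.1 fails, and take a counterexample of least order. Delete one edge at its apex if that makes it planar, and otherwise delete the apex. Let $G^*$ be the dual of a plane embedding of what remains. Let $\mathcal K$ consist of the 915 configurations of [4] and their mirror images.

**Theorem 2.1 ([4, Lemmas 2.2, 3.7, 3.10 and Theorem 7.1]).** *The graph $G^*$ is admissible, and no member of $\mathcal K$ has a homomorphism to $G^*$.*

## 3 Configurations and homomorphisms

**Definition 3.1 (piece, homomorphism).** A *piece* is a finite set of vertices, each with a cyclically ordered set of *darts*, in which some darts are paired to form edges. The *degree* $d(v)$ is the number of darts at $v$, paired or not.

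A *homomorphism* of pieces maps the darts at each vertex bijectively onto the darts at some vertex, preserving their cyclic order, and maps edges to edges. It need not be injective.

For a vertex set $X$ of a piece $P$, the piece $P[X]$ keeps the vertices in $X$, all their darts, and the edges with both ends in $X$.

A graph embedded in an oriented surface is a piece. So is a configuration in the sense of [8]: we add unpaired darts in the outer face until every vertex has its prescribed degree, a cut-vertex receiving one on each side. Homomorphisms from configurations then have the same meaning as in [4, Section 5].

Fix a finite set $\mathcal U$ of configurations and an integer $M\ge12$ larger than every degree in $\mathcal U$. A piece is *free* if no member of $\mathcal U$ has a homomorphism to it.

**Lemma 3.2.** *Suppose that $X$ contains every vertex of $P$ of degree less than $M$, and that $P[X]$ has a homomorphism to a free piece. Then $P$ is free.*

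*Proof.* A homomorphism from a member of $\mathcal U$ to $P$ preserves degrees, so its image lies in $P[X]$. Compose the two homomorphisms. ∎

## 4 Rules and cartwheels

A vertex is *minor* if its degree is 5 or 6, and *major* if its degree is at least 7.

### 4.1 Rules

Fix an edge directed from a *source* $s$ to a *sink* $t$, and one of its two sides. Let $k=d(s)$. Turning towards the chosen side, list

- the neighbors of $s$ as $t,n_1,\dots,n_{k-1}$;
- the neighbors of $n_1$ as $t,s,n_2,m_1,m_2,\dots$;
- the neighbors of $t$ as $s,n_1,p_1,p_2,\dots$.

In a triangulation $m_{d(n_1)-3}=p_1$. We write $m_1'$ for the vertex $m_1$ of the other side. The names denote positions in cyclic orders, so two names may refer to the same vertex.

The table gives the 32 rules of [8], which are also drawn in [4]. Entries are degrees. The entry $6^-$ means 5 or 6, the entry $j^+$ means at least $j$, and a dot marks a vertex that is not in the rule.

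| rule | $s$ | $t$ | $n_1,n_2,\dots$ | other vertices |
|---|---|---|---|---|
| 1 | $5$ | $5^+$ | | |
| 2 | $6^-$ | $7^+$ | $5$ | |
| 3 | $6^-$ | $6^+$ | $6^-,5$ | |
| 4 | $6$ | $6^+$ | $6^-,6^-$ | $m_1=5$ |
| 5 | $6$ | $6^+$ | $6,6$ | $m_1=6^-,\ m_2=5$ |
| 6 | $6$ | $7^+$ | $5,6$ | $m_1=6^-,\ m_2=5$ |
| 7 | $6$ | $7^+$ | $6,6$ | $m_1=6,\ m_2=6^-,\ m_3=5$ |
| 8 | $7$ | $7^+$ | $6^-,5$ | |
| 9 | $7$ | $7^+$ | $6^-,6^-,5$ | |
| 10 | $7$ | $7^+$ | $5,5,\cdot,\cdot,\cdot,5$ | |
| 11 | $7$ | $7^+$ | $5,6,\cdot,\cdot,6^+,5$ | $m_1=5$ |
| 12 | $7$ | $7^+$ | $5,5,\cdot,\cdot,5,5$ | $m_1=m_1'=5$ |
| 13 | $7$ | $8^+$ | $5,6,\cdot,\cdot,5,5$ | $m_1=m_2=5$ |
| 14 | $7$ | $7^+$ | $6,5,\cdot,\cdot,\cdot,5$ | $m_1=5$ |
| 15 | $7$ | $7^+$ | $6,5,6,5,7^+,5$ | |
| 16 | $7$ | $7^+$ | $6,6,6,5,5,5$ | |
| 17 | $7$ | $7^+$ | $6,5,5,7^+,5,5$ | $m_1=6$ |
| 18 | $7$ | $7$ | $5,6,5,\cdot,\cdot,6^+$ | $m_1=m_2=5$ |
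| 19 | $7$ | $8^+$ | $5,6,5,6,6,6^+$ | $m_1=m_2=5$ |
| 20 | $7$ | $7^+$ | $6,5,5,5,6,6$ | |
| 21 | $7$ | $7$ | $6,6^-,5,5,\cdot,6^+$ | $p_1=5$ |
| 22 | $7$ | $7$ | $6,5,6,5,\cdot,6^+$ | $p_1=5$ |
| 23 | $7$ | $7^+$ | $7,5,\cdot,\cdot,\cdot,5$ | $m_1=5$ |
| 24 | $7$ | $7$ | $5,5,5,6,6,7^+$ | $p_1=5$ |
| 25 | $7$ | $7^+$ | $7,5,5,\cdot,5,5$ | $m_1=6,\ m_2=5$ |
| 26 | $7$ | $7$ | $6,6,6,5,5,7^+$ | $p_1=5$ |
| 27 | $7$ | $7$ | $6,7^+,\cdot,\cdot,6^-,7$ | $p_1=6,\ p_2=5,\ p_3=6^+,\ m_1'=5$ |
| 28 | $8$ | $7^+$ | $5,5,5,\cdot,\cdot,5,5$ | |
| 29 | $8$ | $7^+$ | $5,5,5,5,\cdot,\cdot,5$ | $m_1=5$ |
| 30 | $8$ | $7^+$ | $5,6,5,\cdot,\cdot,5,5$ | $m_1=5$ |
| 31 | $8$ | $7^+$ | $5,5,6^+,\cdot,6^+,5,5$ | $m_1=5$ |
| 32 | $8$ | $7$ | $6,5,5,5,5,6,7^+$ | $p_1=5$ |

The vertices of a rule span a triangulated disk. The rule *applies* on the chosen side if the degrees are as listed and every face of this disk corresponds to a triangle, not a digon. It sends one unit from $s$ to $t$ for each side on which it applies, so rule 1 sends two. The exceptions are rules 10, 12 and 31, which send only one unit even if they apply on both sides; compare [9, Section 2]. We have dropped a vertex of unrestricted degree from rules 10 and 31, which changes nothing in a triangulation.

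**Lemma 4.1.** *The following hold along any edge.*

(a) *For each side, a minor source sends at most two units by rules 1 and 3–7, and so at most three in all. If $n_1$ is major, only rule 1 can apply on that side.*

(b) *Suppose that $s$ is major, $d(t)\ge8$, and one of $n_1,n_{k-1}$ is major. Then $s$ sends at most three units. It sends at most two if that neighbor has degree at least 8, and none if both neighbors are major.*

(c) *If $d(s)=7$ and one of $n_1,n_6$ has degree 5, then rules 10–27 send at most two units. If $d(s)=8$, at most four units are sent.*

*Proof.* (a) For $d(s)=5$, only rules 1 and 3 are in question. For $d(s)=6$, each of rules 3–7 ends with a 5 in the sequence $n_2,m_1,m_2,m_3$. This must be the first 5 of the sequence or the next term, and its position together with $d(n_1)$ determines the rule. Rules 2–7 all need $n_1$ minor.

(b) Only rules 8, 9, 19, 23 and 25 can apply, each on at most one side, and each needs the other neighbor to be minor. Rules 8 and 19 exclude each other. Rules 23 and 25 exclude each other and need the major neighbor to have degree 7.

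(c) Let $d(s)=7$. If $n_1$ and $n_6$ both have degree 5, only rules 10–13 are in question. According as two, one or none of $n_2,n_5$ have degree 5, we get at most rules 10 and 12, rules 10 and 13, or rule 11 twice.

If just one of $n_1,n_6$ has degree 5, each rule applies on at most one side. Rules 14 and 23 exclude each other. The other candidates are rules 15–19, 24 and 25. Reading their rows from the end of degree 5 shows that they are pairwise exclusive.

Let $d(s)=8$. Rules 28 and 29 send at most four units together. If one of rules 30–32 applies, the total is at most two. ∎

**Journeys.** Rules 2–7 forward the units sent by rule 1. Consider the unit sent by rule 1 from $y_0$ to $y_1$ for a given side. It stops at $y_1$ if $y_1$ is major or the face on that side is a digon. Otherwise that face is a triangle $y_0y_1q$, and we call $q$ the *pivot* of the unit.

If $q$ is major, rule 2 takes the unit to $q$. If $q$ is minor, list its neighbors as $y_0,y_1,\dots,y_{\ell-1}$. Rules 3, 4, 6 (for $\ell=5$) or 3, 4, 5, 7 (for $\ell=6$), with $n_1=q$, carry the unit successively to $y_2,y_3,\dots$ for as long as they apply. Every vertex $y_i$ with $i\ge2$ that it reaches has degree at least 6, and it can reach $y_{\ell-1}$ only if that vertex is major.

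Each application of rules 2–7 is one step of exactly one journey. A vertex of degree 5 sends exactly ten units by rule 1, and rules 8–32 involve only major sources and sinks. Hence:

> $(\ast)$ If a minor vertex $v$ starts with charge $10(6-d(v))$, its final charge is the number of journeys that stop at $v$.

### 4.2 Cartwheels

A *cartwheel* $W$ is a triangulated disk consisting of a *hub*, the induced cycle of its neighbors (the *spokes*), and the induced boundary cycle of its second neighbors (the *rim*). Rim vertices carry unpaired darts, and all degrees are at least 5. Subject to this, the degrees of the hub, spokes and rim vertices can be chosen arbitrarily, and they determine $W$.

Two consecutive spokes have one common neighbor on the rim, their *hat*, with which they form a *hat triangle*. A face with one spoke and two rim vertices is a *fan triangle*.

Every application of a rule whose source or sink is the hub lies within $W$. Let $N(W)$ be $10(6-d(\text{hub}))$, plus the units the hub receives, minus the units it sends. For a minor hub, $(\ast)$ computes $N(W)$.

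**Definition 4.2 (locally unavoidable).** The set $\mathcal U$ is *locally unavoidable* if every free cartwheel $W$ satisfies the following.

- **(U1)** $N(W)\le0$.
- **(U2)** If the hub has degree at least 12, each spoke sends it at most five units.

**Theorem 4.3.** *The following sets, with their mirror images, are locally unavoidable:*

(i) *the 633 configurations of* [8];

(ii) *the 756 configurations of* [3];

(iii) *the members of $\mathcal K$ without digons.*

These are quoted results. Part (i) is [8, (4.4) and (4.7)]. Part (ii) is [3, 4.2], in the cartwheel form explained in the two paragraphs following it. Those papers omit cartwheels of ring-size less than two, but such cartwheels contain the Birkhoff diamond, which is on both lists.

Part (iii) is the digon-free case of [4, Lemmas 6.3–6.6]. These lemmas are stated for $G^*$, but their proofs use its global structure only to estimate the allowances for digons. In a cartwheel the allowances are zero, and no rule or configuration with a digon can occur.

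*Proof of Theorem 1.1, assuming Theorem 1.2.* Suppose that a counterexample exists. By Theorem 2.1, $G^*$ is admissible. By Theorems 4.3(iii) and 1.2, some member of $\mathcal K$ has a homomorphism to $G^*$. This contradicts Theorem 2.1. ∎

## 5 Discharging

Let $\mathcal U$ be locally unavoidable. Suppose for a contradiction that $T$ is admissible and free, and let $\nu\le3$ be its number of digons.

**Filling digons.** For each digon with a major end, *mark* one such end $w$, and let $u$ be the other end. Replace the digon by a polygon with sides
$$e,\ \alpha_1,\beta_1,\alpha_1^{-1},\beta_1^{-1},\ \dots,\ \alpha_g,\beta_g,\alpha_g^{-1},\beta_g^{-1},\ e',$$
where $e,e'$ are the edges of the digon and meet at $u$, and the other sides are glued as indicated. All corners except $u$ become $w$. Triangulate the polygon by diagonals avoiding $u$. Every new edge is a loop at $w$, and we take $g$ so large that $w$ gets degree at least $M$.

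Call the resulting embedded graph $T'$. It is free by Lemma 3.2, applied to the set of unmarked vertices. Its faces are triangles and digons, and both ends of every remaining digon are minor. From now on $d$ denotes degree in $T'$.

Give each vertex the initial charge $10(6-d_T(v))$, using its degree in $T$. Apply the rules in $T'$, and let $\operatorname{ch}(v)$ be the final charge. Euler's formula for $T$ gives
$$\sum_v\operatorname{ch}(v)=120-20\nu. \tag{1}$$

A *flank* of a digon of $T'$ is one of the two triangles sharing an edge with it.

**Lemma 5.1.** *If a journey stops at a minor vertex, then one of the following holds for some digon of $T'$ with ends $a,b$.*

- **(S1)** *It starts at $b$ along an edge of the digon, with the digon on its side.*
- **(S2)** *It has pivot $a$ and stops at $b$, arriving along the edge $xb$ of a flank $abx$.*
- **(S3)** *It has pivot $a$, starts at $b$ along one flank, and stops at the third vertex $x$ of the other flank, where $d(x)=6$.*

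**Unrolling.** Let $v$ be a major vertex of $T'$, so that all faces at $v$ are triangles. We build a cartwheel $W_v$. Its hub has degree $d(v)$. Its spokes represent the neighbors of $v$, in order and with multiplicity, and have the same degrees.

The darts at a spoke correspond in cyclic order to the darts at the vertex it represents. Thus each triangle of $W_v$ corresponds to a face of $T'$. Call the triangle *false* if that face is a digon. Its spokes are then minor. We *hide* one rim vertex of each false triangle:

- **(H)** in a hat triangle, the hat;
- **(F5)** in a fan triangle at a spoke of degree 5, either of its two hats;
- **(F6)** in a fan triangle at a spoke of degree 6, the rim vertex that is not a hat.

Hidden vertices get degree $M$. Every other rim vertex represents a well-defined vertex of $T'$ and gets its degree.

A unit sent to $v$ in $T'$ is *lost* if the same rule does not send the corresponding unit in $W_v$.

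**Lemma 5.2.** *Let $v$ be major. Then $W_v$ is free, and $v$ sends at least as many units in $T'$ as the hub sends in $W_v$. The units lost at $v$ can be assigned to the false triangles of $W_v$ so that*

- *a triangle of type* (H) *gets at most one for each end of its digon that has degree 5;*
- *a triangle of type* (F5) *gets at most four;*
- *a triangle of type* (F6) *gets at most one.*

**Lemma 5.3.** *If $w$ is marked, the hub of $W_w$ receives at most $10d_T(w)-41$ units.*

*Proof of Theorem 1.2, assuming Lemmas 5.1–5.3.* Let $\lambda(v)$ be the number of units lost at a major vertex $v$. If $v$ is unmarked, Lemma 5.2 and (U1) give
$$\operatorname{ch}(v)\le N(W_v)+\lambda(v)\le\lambda(v).$$
If $v$ is marked, Lemma 5.3 gives $\operatorname{ch}(v)\le19+\lambda(v)$. By $(\ast)$, it remains to count the lost units and the journeys stopping at minor vertices.

Let $b$ be an end of a digon of $T'$, and let $a$ be the other end. Attribute to $b$ the journeys (S1)–(S3), the units assigned to false fan triangles whose spoke represents $b$, and the share of $b$ in the triangles of type (H).

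Each edge from $b$ to a major vertex gives one spoke in one cartwheel. The false triangle at this spoke is a hat triangle if the edge lies on a flank, and a fan triangle otherwise. So at most $d(b)-4$ false fan triangles belong to $b$.

**Case 1: $d(b)=5$.** There are two journeys (S1), and the fan triangle contributes at most four units. Each flank $abx$ contributes at most one more. Indeed, a journey (S2) must start at $x$, so it needs $d(x)=5$; a journey (S3) needs $d(x)=6$; and a triangle of type (H) needs $x$ major. The total is at most $2+4+2=8$.

**Case 2: $d(b)=6$.** By Lemma 4.1(a), each flank contributes at most two journeys (S2). The fan triangles contribute at most one unit each, and nothing else is attributed to $b$. The total is at most $6$.

Thus each digon of $T'$ accounts for at most 16 units, and each filled digon for at most 19. By (1), $120-20\nu\le19\nu$. This is impossible for $\nu\le3$. ∎

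### 5.1 The final charge of vertices of degree 5 or 6

*Proof of Lemma 5.1.* Suppose that (S1) does not hold. The journey then has a pivot $q$, which is minor because the journey stops at a minor vertex. List the neighbors of $q$ as $y_0,\dots,y_{\ell-1}$, as in Section 4.1. The journey stops at some $y_i$ with $1\le i\le\ell-2$.

If the face at $q$ between $y_i$ and $y_{i+1}$ is a digon, then (S2) holds. If $i=\ell-2$ and the face between $y_{\ell-1}$ and $y_0$ is a digon, then (S3) holds. Suppose that neither happens. Then the next rule fails only because of the degree of $y_{i+1}$.

Form a cartwheel $W$ with hub $y_i$, with consecutive spokes $y_{i-1},q,y_{i+1}$, and with rim vertices $y_{i-2},\dots,y_0$ following $y_{i-1}$ around $q$. These are distinct vertices of $W$, and we give them their degrees in $T'$. Let $X$ be the set they form, and give every other vertex degree $M$.

The piece $W[X]$ is a fan around $q$, which closes to a wheel exactly when $i=\ell-2$. Each of its triangles corresponds to a triangle of $T'$, so it has a homomorphism to $T'$. By Lemma 3.2, $W$ is free. But the same journey reaches the hub of $W$ and stops there. Hence $N(W)>0$ by $(\ast)$, contrary to (U1). ∎

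### 5.2 The final charge of vertices of degree at least 7

*Proof of Lemma 5.2.* Let $X$ be the set of vertices of $W_v$ that are not hidden. At a rim vertex in $X$, the edges to other vertices of $X$ are consecutive. The triangles between them have no hidden vertex, so they are not false. The correspondence of darts at the hub and spokes therefore extends to a homomorphism from $W_v[X]$ to $T'$. By Lemma 3.2, $W_v$ is free.

Consider an application of a rule in $W_v$ whose source is the hub. A hidden vertex could occur in it only at an entry $j^+$. All such entries are spokes, except $p_3$ in rule 27. That vertex is not a hat and its spoke has degree 7, so it is not hidden. Thus the application lies in $W_v[X]$, and the rule also applies in $T'$.

Now take an application in $T'$ that sends a lost unit to $v$, and place its vertices at the corresponding positions of $W_v$. It contains no false triangle. It contains a hidden vertex $h$, since otherwise the rule would apply in $W_v$. Assign the unit to a false triangle for which $h$ was hidden.

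Since $h$ is on the rim, it is either some $n_i$, adjacent to the spoke $s$, or some $m_j$, adjacent to the spoke $n_1$. We may disregard $m_1'$: rule 12 is symmetric, and in rule 27 this vertex is not a hat and has a spoke of degree 7. If $s$ is minor and $h=n_i$, then $i=2$.

**Type (H).** Let the false triangle be $abh$. The source is neither $a$ nor $b$, since otherwise $sn_1n_2$ would be this triangle. So $n_1$ is one of them, say $a$, and $s$ is the spoke next to $a$ other than $b$.

Then $h=m_{d(a)-4}$, and in $T'$ this position is occupied by the end of the digon that $b$ represents. The rule cannot contain the spoke $p_1=b$. The candidates are rules 4, 11, 12, 29, 30 and 31 if $d(a)=5$, and rule 5 if $d(a)=6$. They are pairwise exclusive, and each requires $d(b)=5$. The case $n_1=b$ is symmetric, so the stated bound follows.

**Type (F6).** Let $a$ be the spoke of the false triangle. It is not the source, since then $h=n_3$. So $n_1=a$ and $h=m_1$.

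Of the two triangles at the edge $ah$, the triangle $n_1n_2m_1$ must be the one that is not false. This determines $s$ and shows that the rule does not contain $m_2$. The candidates are rules 4, 14 and 17, which are pairwise exclusive.

**Type (F5).** Let the false triangle be $ahh'$. Let $a,y,z$ be consecutive spokes such that $h$ is the hat of $a$ and $y$. If $h=m_j$ with $n_1=a$, then $n_1n_2m_1$ is the false triangle, which is impossible. So either $s\in\{a,y\}$, or $s=z$, $n_1=y$ and $h=m_{d(y)-4}$.

Suppose that $y$ is minor. From $a$, only rule 3 is possible. From $y$, we have $n_1=a$, $n_2=h$ and $m_1=h'$, so again only rule 3 is possible. From $z$ we get at most two units: the candidates are rules 5 and 7 if $d(y)=6$; and if $d(y)=5$, they are rules 4 and 6, or a single one of the pairwise exclusive rules 11–13, 18, 19 and 29–31. The total is at most four.

Suppose that $y$ is major. The source is not $a$, by Lemma 4.1(a). It is not $z$, because no rule with $n_1$ major contains an $m_j$ with $j\ge3$. So $s=y$. If $d(y)=7$, rules 8 and 9 contain $h$ on one side only, and the other rules send at most two units by Lemma 4.1(c). If $d(y)=8$, Lemma 4.1(c) applies directly. Vertices of larger degree send nothing. Again the total is at most four. ∎

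### 5.3 The final charge of marked vertices

*Proof of Lemma 5.3.* Let $D=d_T(w)\ge7$, and let $u$ be the other end of the digon filled at $w$. The edges of $T$ at $w$ give consecutive spokes $x_1,\dots,x_D$ of $W_w$, where $x_1$ and $x_D$ both represent $u$. The other spokes represent $w$, so they have degree at least $M$ and send nothing.

Let $r_i$ be the number of units that $x_i$ sends to the hub, and let $r=\sum r_i$. Since $W_w$ is free, (U2) gives $r_i\le5$. Lemma 4.1(a) and (b) give $r_1,r_D\le4$. If $D\ge8$, then $r\le5D-2\le10D-41$. So let $D=7$. We must show that $r\le29$.

We first prove the following claim.

> (2) Let $S$ be a set of at most five consecutive minor spokes. Then the applications containing no spoke outside $S$ send at most 14 units to the hub.

Form a cartwheel $W'$ with a hub of degree 7. The spokes in $S$ and their rim neighbors keep their arrangement and degrees from $W_w$, and all other spokes and rim vertices get degree $M$. The vertices of degree less than $M$ induce a piece with a homomorphism to the original graph $T$, which takes the hub to $w$ and every other vertex to the vertex it represents. By Lemma 3.2, $W'$ is free.

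The applications in (2) use rules 1–7, which accept a sink of degree 7, so they persist in $W'$. The hub of $W'$ sends only to spokes of degree $M$. There are at least two of these, and they are consecutive. By Lemma 4.1(b), the first and last receive at most two units each, and the others receive none. By (U1), the hub receives at most $10+4$ units. This proves (2).

**Case 1: $u$ is major.** Lemma 4.1(b) gives $r_1,r_7\le2$, so $r\le4+25=29$.

**Case 2: $x_1,\dots,x_7$ are all minor.** Apply (2) to $S=\{x_1,\dots,x_5\}$. Any other application either has its source in $\{x_5,x_6,x_7\}$, or has $s=x_4$, $n_1=x_5$ and $p_1=x_6$. In the latter case it uses rule 6 or rule 7, and these exclude each other. Hence $r\le14+(5+5+4)+1=29$.

**Case 3: $u$ is minor and some $x_i$ is major.** Define the *shortfall* of a set of these spokes as the sum of $5-r_i$ over the set. We need a total shortfall of at least 6.

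A *run* is a maximal set of consecutive minor spokes. There are at least two runs, each of length at most five. An application whose source is in a run contains no spoke outside that run, because its spokes are consecutive and minor.

By Lemma 4.1(a), runs of length 1 and 2 send at most 2 and 8 units, respectively. A run of length 3 sends at most 12. Otherwise both its ends send four, so they have degree 5 and rules 2 and 3 apply on their inner sides. The middle spoke and both its hats then have degree 5, and the middle spoke sends six units, contrary to (U2). Runs of length 4 and 5 send at most 14 by (2).

Thus runs of length $1,2,3,4,5$ have shortfall at least $3,2,3,6,11$, respectively. We are done if there are three runs. We are also done if two of $x_1,\dots,x_7$ are consecutive and major, since each of those has shortfall at least 2 by Lemma 4.1(b). Otherwise exactly one $x_i$ is major, and the two runs have lengths $1$ and $5$, or $2$ and $4$, or $3$ and $3$. In each case the shortfall is at least 6. ∎
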